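\documentclass[a4paper, 10pt, oneside]{amsart}
\usepackage{amssymb, microtype}
\usepackage[textwidth=16cm, textheight=23.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\crt}[2]{(#1 \,;\, #2)}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{On the Davenport constant of $C_2 \oplus C_{2n}^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite abelian group $G$, let $\mathsf d(G)$ be the largest length of a zero-sum free sequence over $G$, and let $\mathsf d^*(G)$ be its classical lower bound. Geroldinger, Liebmann, and Philipp proved that $\mathsf d(G) \ge \mathsf d^*(G)+1$ for $G = C_2 \oplus C_{2n}^r$ with $n \ge 3$ odd and $r \ge 4$. We show that the difference is unbounded, uniformly in $n$: all these groups satisfy $\mathsf d(G) \ge \mathsf d^*(G) + \sqrt r/120$. In rank five we show that $\mathsf d(G) = \mathsf d^*(G)+1$ for $G = C_2^i \oplus C_{2n}^{5-i}$ whenever $i \in [1,4]$ and $n$ is a power of an odd prime.
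\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $G = C_{n_1} \oplus \ldots \oplus C_{n_r}$, with $1 < n_1 \mid \ldots \mid n_r$, be a finite abelian group of rank $r$. We write $\mathsf d(G)$ for the largest length of a zero-sum free sequence over $G$, so that $\mathsf d(G)+1$ is the Davenport constant. A basis of $G$ yields the bound
\[
\mathsf d(G) \ge \mathsf d^*(G) = \sum_{i=1}^r (n_i-1) \,,
\]
and we call $\mathsf d(G) - \mathsf d^*(G)$ the \emph{excess} of $G$. By classical results of Kruyswijk and Olson, the excess vanishes for $p$-groups and in rank at most two (see \cite[Chapter 5]{Ge-HK06}). It is unbounded on the groups $C_n^r \oplus C_{kn}$ with suitable $n$ and $k$ \cite{Li20}, and even on a family of fixed rank \cite{Wa26}.

Completing work in \cite{Ge-Sc92, Ga-Ge99}, Geroldinger, Liebmann, and Philipp \cite[Theorem 3.1]{Ge-Li-Ph12} proved that the groups
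\[
C_2^i \oplus C_{2n}^{5-i} \,, \quad \text{with} \ i \in [1,4] \ \text{and} \ n \ge 3 \ \text{odd} \,, \tag{$*$}
\]
have positive excess. Hence so does $C_2 \oplus C_{2n}^r$ for every $r \ge 4$. Savchev and Chen \cite{Sa-Ch14} showed that the excess in $(*)$ equals one if $i=4$ and $n \ge 70$. We know of no earlier exact value for $i \le 3$.

The homocyclic groups were treated recently by Gao, Geroldinger, Wang, and Zeng \cite{G-G-W-Z26}. For odd $n \ge 3$, their results give an excess of order at least $r/n$ for $C_{2n}^r$, and thus for $C_2 \oplus C_{2n}^r$, once $r$ exceeds a constant multiple of $n$. In the opposite regime, where $n$ is large in terms of $r$, they prove that $C_{2n}^r$ has excess zero. For $n > r$, the best lower bound that we know for the excess of $C_2 \oplus C_{2n}^r$ is still the value one from \cite{Ge-Li-Ph12}.

In this paper, we strengthen the theorem of \cite{Ge-Li-Ph12} in two ways. Our main result is that the excess of $C_2 \oplus C_{2n}^r$ is at least $\sqrt r/120$ for all odd $n \ge 3$ and all $r \ge 4$ (Theorem \ref{3.1}). Thus a single summand $C_2$ creates an arbitrarily large excess where there was none (Corollary \ref{3.3}). Secondly, we determine the Davenport constant of all groups in $(*)$, and of some further groups of rank five, when $n$ is a prime power (Theorem \ref{3.2}).

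The upper bound in Theorem \ref{3.2} combines the covering radius argument of Liu \cite[Theorem 3.1]{Li26} with a theorem of Graham and Sloane \cite{Gr-Sl85}. A related transfer principle was used in rank three in \cite{Po-Ra-Tu26}. The sequences needed for Theorem \ref{3.1} are built in Section \ref{4}. We start there from devices of \cite[Section 3]{G-G-W-Z26}, and use them to multiply two binary quantities at no cost in length. This lets arbitrarily many parts of the construction share one summand $C_2$.

\section{Preliminaries} \label{2}

We use the notation of \cite{Ge-HK06, Ge-Li-Ph12}. For $a, b \in \Z$, let $[a,b]$ be the set of integers $x$ with $a \le x \le b$. A \emph{sequence} $S = g_1 \cdot \ldots \cdot g_\ell$ over a finite abelian group $G$ is an element of the free abelian monoid $\mathcal F(G)$. It has length $|S| = \ell$, sum $\sigma(S) = g_1 + \ldots + g_\ell$, and cross number $\mathsf k(S) = \sum_{j=1}^{\ell} 1/\ord(g_j)$. It is \emph{zero-sum free} if no non-trivial subsequence has sum zero. Concatenating zero-sum free sequences shows that
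\begin{equation} \label{sum}
\mathsf d(G \oplus H) \ge \mathsf d(G) + \mathsf d(H) \,.
\end{equation}
The \emph{covering radius} of a code $C \subset \F_2^\ell$ is the largest Hamming distance of a vector of $\F_2^\ell$ from $C$.

We rely on three results from the literature.

\begin{lemma}[{\cite[proof of Theorem 3.1]{Ge-Li-Ph12}}] \label{2.1}
Let $n \ge 3$ be odd. The group $C_2 \oplus C_{2n}^4$ has a basis $(f_0, \ldots, f_4)$, with $\ord(f_0) = 2$, and a sequence $T$ of length $7$ such that
\[
f_1^{2n-2} f_2^{2n-2} f_3^{2n-2} f_4^{2n-3} \, T
\]
is zero-sum free. In particular, its excess is at least one.
\end{lemma}

In the notation of that proof, the basis is $(e_1, g_1, g_3, g_4, g_2)$ and $T = g_5 \cdot \ldots \cdot g_{11}$.

\begin{lemma}[\cite{Gr-Sl85}] \label{2.2}
For $\ell \ge 7$, the smallest covering radius of a binary linear code of length $\ell$ and dimension five is $\lfloor (\ell-5)/2 \rfloor$.
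\end{lemma}

Passing to a subcode cannot decrease the covering radius, so this is also a lower bound in smaller dimensions.

\begin{lemma}[{\cite[Theorems 1.1 and 1.2]{G-G-W-Z26}}] \label{2.3}
Let $r \ge 3$.
\begin{enumerate}
\item If $n \ge 3$ is odd, then $\mathsf d(C_{2n}^r) \ge \mathsf d^*(C_{2n}^r) + \lfloor (r-1)/(27n-10) \rfloor$.
\item If $m$ is sufficiently large in terms of $r$, then $\mathsf d(C_m^r) = \mathsf d^*(C_m^r)$.
\end{enumerate}
\end{lemma}

\section{The Main Theorems and a Corollary} \label{3}

\begin{theorem} \label{3.1}
Let $G = C_2^i \oplus C_{2n}^r$ with $i \ge 1$, $r \ge 4$, and $n \ge 3$ odd. Then
\[
\mathsf d(G) \ge \mathsf d^*(G) + \frac{\sqrt r}{120} \,.
\]
\end{theorem}

We have made no effort to optimize the constant. For $n$ small compared with $\sqrt r$, Lemma \ref{2.3} gives more, and the substance of the theorem is that the bound does not deteriorate as $n$ grows. The proof uses Proposition \ref{4.4}, which is established in the next section.

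\begin{proof}[Proof of Theorem \ref{3.1}]
By \eqref{sum}, adjoining a summand $C_2$ or $C_{2n}$ does not decrease the excess of $C_{2n}^r$ or of $G$. So we may suppose that $i=1$. Put $x = \sqrt r/120$. If $x \le 1$, the assertion follows from Lemma \ref{2.1}. Let $x > 1$ and set $k = \lceil x \rceil + 1$, so that $k < 3x$.

\smallskip
\noindent CASE 1: \,$3k \le 2n-1$.

We have
\[
s = 720k^2 + 2338k + 1 < 6480x^2 + 7014x + 1 < 14400x^2 = r \,.
\]
By Proposition \ref{4.4}, the excess of $C_2 \oplus C_{2n}^s$, and hence that of $G$, is at least $k-1 \ge x$.

\smallskip
\noindent CASE 2: \,$3k \ge 2n$.

Now $27n - 10 < 122x$, and therefore $(r-1)/(27n-10) > (14400x^2-1)/(122x) > x+1$. By Lemma \ref{2.3}.1, the excess of $C_{2n}^r$, and hence that of $G$, is at least $x$.
\end{proof}

The next theorem shows that in rank five the bound of \cite{Ge-Li-Ph12} is the exact value for prime powers. The groups in $(*)$ arise by taking each $n_j$ in $\{1,n\}$.

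\begin{theorem} \label{3.2}
Let $G = C_2 \oplus C_{2n_1} \oplus \ldots \oplus C_{2n_4}$, where $n_1 \mid \ldots \mid n_4$ are odd positive integers and $n_4 > 1$. Then $\mathsf d(G) \ge \mathsf d^*(G)+1$. If $n_4$ is a prime power, then
\[
\mathsf d(G) = \mathsf d^*(G) + 1 = 2(n_1+n_2+n_3+n_4) - 2 \,.
\]
\end{theorem}

\begin{proof}
Apply Lemma \ref{2.1} with $n = n_4$. If $T'$ is a non-trivial subsequence of $T$ and $\sigma(T') = a_0f_0 + \ldots + a_4f_4$, then
\begin{equation} \label{cover}
a_0 \ \text{is odd}, \quad \text{or} \quad a_j \equiv 1 \bmod 2n \ \ \text{for some} \ j \in [1,3], \quad \text{or} \quad a_4 \equiv 1, 2 \bmod 2n \,.
\end{equation}
Otherwise the available copies of $f_1, \ldots, f_4$ would complete $T'$ to a zero-sum sequence. Let $\varphi \colon C_2 \oplus C_{2n}^4 \to G$ reduce the coordinate of $f_j$ modulo $2n_j$ for each $j \in [1,4]$, and consider
\[
\varphi(f_1)^{2n_1-2} \varphi(f_2)^{2n_2-2} \varphi(f_3)^{2n_3-2} \varphi(f_4)^{2n_4-3} \, \varphi(T) \,.
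\]
By \eqref{cover}, a zero-sum subsequence contains no term of $\varphi(T)$, and so it is trivial. The displayed sequence has length $\mathsf d^*(G)+1$, which proves the lower bound.

Now let $n_4$ be a power of the prime $p$. We follow the proof of \cite[Theorem 3.1]{Li26}. Write $G = P \oplus W$ with $P \cong C_{n_1} \oplus \ldots \oplus C_{n_4}$ and $W \cong C_2^5$, and put $d = \sum_{j=1}^4 (n_j-1)$. Then $\mathsf d^*(G) = 2d+5$. Since
\[
\F_p[P] \cong \F_p[Y_1, \ldots, Y_4]/(Y_1^{n_1}, \ldots, Y_4^{n_4}) \,,
\]
the augmentation ideal $I$ of $\F_p[P]$ satisfies $I^{d+1} = 0$.

Let $S = g_1 \cdot \ldots \cdot g_\ell$ be a sequence over $G$ of length $\ell = 2d+7$, say $g_j = h_j + w_j$ with $h_j \in P$ and $w_j \in W$. As $\chi$ runs through the characters $W \to \{\pm 1\}$, the vectors $(\chi(w_1), \ldots, \chi(w_\ell))$ form a binary linear code of dimension at most five, written multiplicatively. By Lemma \ref{2.2}, some $(\varepsilon_1, \ldots, \varepsilon_\ell) \in \{\pm 1\}^\ell$ differs from every codeword in at least $d+1$ places. Set
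\[
F = \prod_{j=1}^{\ell} (1 + \varepsilon_j X^{g_j}) \in \F_p[G] \,.
\]
Each $\chi$ induces a ring homomorphism $\F_p[G] \to \F_p[P]$ with $X^{h+w} \mapsto \chi(w)X^h$. It sends at least $d+1$ factors of $F$ to elements $1 - X^{h_j}$ of $I$, and so it annihilates $F$. As $p$ is odd, these homomorphisms have trivial common kernel. Thus $F = 0$. If $S$ were zero-sum free, the coefficient of $X^0$ in $F$ would be $1$. Hence $\mathsf d(G) \le 2d+6$.
\end{proof}

The second part of the following corollary extends the construction in \cite[Corollary 3.2]{Ge-Li-Ph12}, which corresponds to an excess of one.

\begin{corollary} \label{3.3}
Let $n \ge 3$ be odd and $r \ge 4$.
\begin{enumerate}
\item If $n$ is sufficiently large in terms of $r$, then the outer groups in the chain
\[
C_{2n}^r \subset C_2 \oplus C_{2n}^r \subset C_{2n}^{r+1}
\]
have excess zero, whereas $\mathsf d(C_2 \oplus C_{2n}^r) \ge \mathsf d(C_{2n}^r) + 1 + \sqrt r/120$.
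\item Over $G = C_{2n}^{r+1}$ there is a zero-sum free sequence $T$ which contains an element of order $n$ with multiplicity $n-1$ and satisfies
\[
|T| \ge \mathsf d^*(G) - (n-1) + \frac{\sqrt r}{120} \quad \text{and} \quad \mathsf k(T) \ge (r+1)\frac{2n-1}{2n} + \frac{\sqrt r}{240n} \,.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
The first part follows from Theorem \ref{3.1} and Lemma \ref{2.3}.2. For the second, write $G = \langle g \rangle \oplus H$ with $\ord(g) = n$ and $H \cong C_2 \oplus C_{2n}^r$. Take $T = g^{n-1}S$, where $S$ is zero-sum free over $H$ of length $\mathsf d(H)$. Both bounds follow from Theorem \ref{3.1}, because $\mathsf k(S) \ge |S|/(2n)$.
\end{proof}

\begin{remark} \label{3.4}
One would like to have the equality in Theorem \ref{3.2} for all odd $n_4$. Our proof needs the odd part of $G$ to be a $p$-group, and we have not been able to remove this hypothesis. For odd prime powers $n$, Theorem \ref{3.2} and \eqref{sum} show that the excess of $C_2 \oplus C_{2n}^3$ is at most one, but we do not know whether it vanishes. Finally, we have no upper bound matching Theorem \ref{3.1}. In particular, it remains open whether $\sqrt r$ can be replaced by a linear function of $r$ that is independent of $n$.
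\end{remark}

\section{Description of the Construction} \label{4}

Throughout this section, $n \ge 3$ is odd and $R = \Z/2n\Z$. Integers are identified with their residues in $R$. For $a, b \in R$, we set
\[
\crt{a}{b} = na + (n+1)b \,.
\]
This is the element of $R$ that is congruent to $a$ modulo $2$ and to $b$ modulo $n$.

A \emph{system} consists of finitely many variables $x_\nu$ with bounds $\mu_\nu \in \N_0$, together with $s$ homogeneous linear equations with coefficients in $R$. A \emph{solution} is a family of integers $x_\nu \in [0, \mu_\nu]$ satisfying the equations. We call $s$ the \emph{rank} and $\sum_\nu \mu_\nu - s(2n-1)$ the \emph{surplus} of the system. Taking the column of $x_\nu$ with multiplicity $\mu_\nu$, we obtain a sequence over $R^s \cong C_{2n}^s$. Each of its non-trivial zero-sum subsequences gives a nonzero solution.

A \emph{form} is an $R$-linear combination of the variables. If $L$ and $L'$ are forms, then so is $\crt{L}{L'}$. A form is \emph{Boolean} if its value at every solution is $0$ or $1$. All our systems are built from the empty one by the following three operations, in which $L$ is a form in the variables already present.

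\begin{itemize}
\item A \emph{bit} is a new variable with bound $1$. It raises the surplus by one and leaves the rank unchanged.

\item For $a \in [1, 2n-1]$, the \emph{test} $L \notin [1,a]$ adds a variable $w \in [0, 2n-1-a]$ and the equation $L+w = 0$. At every solution, $L$ then differs from $1, \ldots, a$. The rank goes up by one and the surplus goes down by $a$. For $a=1$, we speak of the test $L \ne 1$.

\item The \emph{gate} on $L$ adds variables $w \in [0,n-1]$ and $w' \in [0,n]$ and the equation $L+w+w' = 0$. The rank goes up by one and the surplus is unchanged. The \emph{output} of the gate is the form $g = w - (n-1)L$.
\end{itemize}

In a gate, $L=0$ forces $w = 0$, $L=1$ forces $w = n-1$, and $L=2$ forces $w \in \{n-2, n-1\}$. Thus
\begin{equation} \label{gate}
g = 0 \quad \text{if} \ L \in \{0,1\} \,, \qquad \text{and} \qquad g \in \{\crt{1}{0}, \crt{0}{1}\} \quad \text{if} \ L = 2 \,.
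\end{equation}
This is the device of \cite[Lemma 3.1]{G-G-W-Z26}. The new variables of a test or a gate vanish whenever $L = 0$. By induction, \emph{a solution in which all bits vanish is the zero solution}. Note also that a solution of an extended system restricts to a solution of the original one.

The plan is as follows. Suppose that we are given $m$ Boolean forms, of which $\kappa$ take the value $1$. The summand $C_2$ excludes all odd $\kappa$. If $\kappa/2$ were a form, a single test would exclude all even $\kappa > 0$ and cost only $m/2$. Modulo $n$ it is a form. Modulo $2$ it agrees with $\binom{\kappa}{2}$, the sum of the pairwise products of the given forms. Lemma \ref{4.3} supplies these products unless a certain flag is raised, and the flags can be excluded six at a time at cost $2$.

The first lemma restates the mechanism of \cite[Lemma 3.2]{G-G-W-Z26}.

\begin{lemma} \label{4.1}
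Let $\tau$ be a permutation of a finite set $J$. There is a system of rank $2|J|$ and surplus $|J|+1$, with a bit $z$ and forms $a_j$ for $j \in J$, such that every solution has the following properties.
\begin{enumerate}
\item If $z=1$, then $a_j \in \{0,1\}$ for all $j \in J$.
\item If $z=0$, then $\crt{a_j}{a_{\tau(j)}} \in \{0,1\}$ for all $j \in J$. If all these values are $0$, then all bits vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a bit $z$, and bits $x_j$ and $b_j$ for $j \in J$. Let $g_j$ be the output of a gate on $z+x_j$. For each $j \in J$, add the test $b_j + \crt{g_j}{g_{\tau(j)}} \ne 1$, and set
\[
a_j = \crt{x_{\tau(j)} - g_{\tau(j)} + g_j}{x_j - g_j + g_{\tau(j)}} - b_j \,.
\]
The rank and the surplus are as stated.

If $z=0$, then all $g_j$ vanish by \eqref{gate}, and the tests force all $b_j$ to vanish. Hence $\crt{a_j}{a_{\tau(j)}} = x_{\tau(j)}$, which gives the second assertion.

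If $z=1$, then by \eqref{gate} we have $g_j = \crt{\alpha_j}{\beta_j}$ with integers $\alpha_j, \beta_j \in \{0,1\}$ such that $\alpha_j + \beta_j = x_j$. Therefore
\[
a_j = \alpha_j + \beta_{\tau(j)} - b_j \,.
\]
The test forces $b_j = 0$ if $\alpha_j = \beta_{\tau(j)} = 0$, and $b_j = 1$ if $\alpha_j = \beta_{\tau(j)} = 1$. So $a_j \in \{0,1\}$ in all cases.
\end{proof}

The next proof adapts the two arrays of \cite[Proposition 3.3]{G-G-W-Z26}. Here each form $t_i$ is attached to both arrays, which is essential for Lemma \ref{4.3}.

\begin{lemma} \label{4.2}
For every $M \ge 1$, there is a system of rank $19M$ and surplus $M+1$, with a bit $z$ and forms $t_1, \ldots, t_M$, such that every solution has the following properties.
\begin{enumerate}
\item If $z=1$, then all $t_i$ lie in $\{0, \crt{0}{1}\}$ or all $t_i$ lie in $\{0, \crt{1}{0}\}$.
\item If $z=0$, then all $t_i$ lie in $\{0,1\}$. If all of them are $0$, then all bits vanish.
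\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma \ref{4.1} with $|J| = 6M$ and name the forms $c_i, d_i, p_i, c_i', d_i', p_i'$ for $i \in [1,M]$. We choose $\tau$ so that the forms $\crt{a_j}{a_{\tau(j)}}$ are
\begin{equation} \label{pairs}
\begin{gathered}
t_i = \crt{c_i}{c_i'} \,, \quad \crt{d_i'}{d_i} \,, \quad \crt{d_i}{c_i} \,, \quad \crt{c_i'}{d_i'} \qquad (i \in [1,M]) \,, \\
\crt{p_1}{p_1'} \,, \quad \crt{p_M'}{p_M} \,, \quad \crt{p_i}{p_{i-1}} \,, \quad \crt{p_{i-1}'}{p_i'} \qquad (i \in [2,M]) \,.
\end{gathered}
\end{equation}
This is possible because each name occurs once as a left entry and once as a right entry. Let $g_i$ and $g_i'$ be the outputs of gates on $c_i+d_i$ and on $c_i'+d_i'$, and put $q_i = p_i+g_i$ and $q_i' = p_i'+g_i'$. We add the test $L \ne 1$ for each of the following $5M$ forms $L$:
\begin{alignat}{3}
&\crt{d_i'}{d_i} \,, \quad && \crt{p_1}{p_1'} \qquad && (i \in [1,M]) \,, \label{ta} \\
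&\crt{z+d_i-q_i}{c_i} \,, \quad && \crt{c_i'}{z+d_i'-q_i'} \qquad && (i \in [1,M]) \,, \label{tb} \\
&\crt{z+p_i}{q_{i-1}} \,, \quad && \crt{q_{i-1}'}{z+p_i'} \qquad && (i \in [2,M]) \,, \label{tc} \\
&\crt{q_M'}{q_M} \,. && && \label{td}
\end{alignat}
The rank is $12M+2M+5M$, and the surplus is $6M+1-5M$.

\smallskip
\noindent CASE 1: \,$z=1$.

All $6M$ named forms have values in $\{0,1\}$. We claim that $c_i = 1$ implies $q_i \equiv 1 \bmod n$. Indeed, in this case \eqref{tb} gives $q_i \not\equiv d_i \bmod 2$. If $d_i = 0$, then $g_i = 0$, and so $p_i = 1$. If $d_i = 1$, then either $g_i = \crt{1}{0}$ and $p_i = 1$, or $g_i = \crt{0}{1}$ and $p_i = 0$. In each case the claim holds.

Next suppose that $i \ge 2$, $c_i = 0$, and $q_{i-1} \equiv 1 \bmod n$. Then $g_i = 0$, and \eqref{tc} forces $p_i = 1$, so that $q_i = 1$. Starting from the last index with $c_i = 1$, we see that $q_M \equiv 1 \bmod n$ as soon as some $c_i$ equals $1$.

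The same argument, with the moduli $2$ and $n$ interchanged, shows that $q_M' \equiv 1 \bmod 2$ as soon as some $c_i'$ equals $1$. By \eqref{td}, these two congruences cannot both hold. Thus all $c_i$ vanish or all $c_i'$ vanish, which is the first assertion.

\smallskip
\noindent CASE 2: \,$z=0$.

All forms in \eqref{pairs}, and in particular all $t_i$, have values in $\{0,1\}$. Suppose that all $t_i$ vanish. By \eqref{ta}, the forms $\crt{d_i'}{d_i}$ and $\crt{p_1}{p_1'}$ vanish as well. Hence $c_i \equiv d_i' \equiv 0 \bmod 2$ and $c_i' \equiv d_i \equiv 0 \bmod n$. It follows that
\[
c_i+d_i = \crt{d_i}{c_i} \in \{0,1\} \quad \text{and} \quad c_i'+d_i' = \crt{c_i'}{d_i'} \in \{0,1\} \,.
\]
By \eqref{gate}, we get $g_i = g_i' = 0$. Now \eqref{tc} and \eqref{td} force the remaining forms in the second line of \eqref{pairs} to vanish, whence $p_i = p_i' = 0$ for all $i$. Finally, \eqref{tb} forces $\crt{d_i}{c_i} = \crt{c_i'}{d_i'} = 0$. So all forms in \eqref{pairs} vanish, and by Lemma \ref{4.1} so do all bits.
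\end{proof}

We can now multiply. The first property below holds for every solution, whatever the value of the flag $v$.

\begin{lemma} \label{4.3}
Let $y_1, \ldots, y_l$, with $l \ge 0$, be Boolean forms of a system. The system has an extension whose rank is larger by $40l+20$ and whose surplus is larger by one, with Boolean forms $u, v$ and forms $A_i, B_i$ for $i \in [1,l]$, such that every solution has the following properties.
\begin{enumerate}
\item $B_i \equiv vy_i \bmod n$ for all $i \in [1,l]$.
\item If $v=0$, then $A_i \equiv uy_i \bmod 2$ for all $i \in [1,l]$.
\item If $u = v = y_1 = \ldots = y_l = 0$, then all new bits vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin the system of Lemma \ref{4.2} with $M = 2l+1$, and name its forms $t_0, t_1, \ldots, t_l, t_1', \ldots, t_l'$. Add the $M$ tests
\[
t_0+z \ne 1 \,, \qquad t_i+y_i \ne 1 \,, \qquad \crt{t_i'+t_i+z}{t_i'+y_i} \ne 1 \qquad (i \in [1,l]) \,.
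\]
The rank has grown by $20M$ and the surplus by one. We set
\[
u = \crt{z+t_0}{t_0} \,, \quad v = z-u \,, \quad A_i = t_i+y_i \,, \quad B_i = y_i-t_i' \,.
\]

Let $z=0$. Then all $t_i$ and $t_i'$ lie in $\{0,1\}$. The tests give, in turn, $t_0 = 0$, $t_i = y_i$, and $t_i' = y_i$. Hence $u=v=0$, $A_i \equiv 0 \bmod 2$, and $B_i = 0$. If all $y_i$ vanish, then so do all new bits, by Lemma \ref{4.2}.

Let $z=1$. The first test gives $t_0 \ne 0$, so there are two possibilities.

If $t_0 = \crt{0}{1}$, then $u=1$, $v=0$, and all $t_i$ and $t_i'$ lie in $\{0, \crt{0}{1}\}$. Thus $A_i \equiv y_i \bmod 2$. Moreover, the left entry in the third test is odd, so that $t_i'+y_i \not\equiv 1 \bmod n$. This means that $t_i' \equiv y_i \bmod n$, that is, $B_i \equiv 0 \bmod n$.

If $t_0 = \crt{1}{0}$, then $u=0$, $v=1$, and all $t_i'$ are divisible by $n$. Thus $B_i \equiv y_i \bmod n$.

These three cases give all assertions.
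\end{proof}

In the following proof, the flags are excluded by means of the fact that the nonzero words of a simplex code all have the same weight. For earlier uses of this fact in zero-sum constructions, see \cite{Li20, Li26}.

\begin{proposition} \label{4.4}
Let $k \ge 1$ with $3k \le 2n-1$, and let $s = 720k^2+2338k+1$. Then $G = C_2 \oplus C_{2n}^s$ satisfies
\[
\mathsf d(G) \ge s(2n-1)+k = \mathsf d^*(G)+k-1 \,.
\]
\end{proposition}

\begin{proof}
Divide $[1,6k]$ into $k$ blocks of six consecutive integers. For $j \in [1,6k]$, let $E_j$ be the set of smaller indices in the block of $j$, and let $h_j = |E_j| \in [0,5]$. Negative powers of $2$ will stand for integers representing them modulo $n$.

We build a system in $6k$ stages, and stage $j$ produces Boolean forms $u_j$ and $v_j$. At stage $j$, we first add a bit $x_{j,I}$ for each non-empty subset $I \subset E_j$. Then we apply Lemma \ref{4.3} to the forms $u_i$ with $i<j$ and to the bits $x_{j,I}$. This yields $u_j$, $v_j$, and forms $A_{j,i}$ and $B_{j,I}$ such that
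\begin{equation} \label{prod}
B_{j,I} \equiv v_jx_{j,I} \bmod n \,, \qquad \text{and} \qquad A_{j,i} \equiv u_ju_i \bmod 2 \quad \text{if} \ v_j = 0 \,.
\end{equation}
To finish the stage, we add for each non-empty $I \subset E_j$ the test
\begin{equation} \label{xor}
\Bigl( x_{j,I} + \sum_{i \in I} v_i \ ; \ x_{j,I} - B_{j,I} + v_j \Bigr) \ne 1 \,,
\end{equation}
and we set $f_j = v_j - 2^{1-h_j} \sum_I B_{j,I}$. After the last stage, we add for each block $Q$ the test
\begin{equation} \label{block}
\Bigl( 0 \ ; \ 2\sum_{j \in Q} f_j \Bigr) \notin [1,2] \,,
\end{equation}
and finally the single test
\begin{equation} \label{last}
\Bigl( \sum_{1 \le i < j \le 6k} A_{j,i} \ ; \ 2^{-1} \sum_{j=1}^{6k} u_j \Bigr) \notin [1,3k] \,.
\end{equation}

Each stage raises the surplus by one, so the total surplus is $6k-2k-3k = k$. Stage $j$ raises the rank by $40(j-1)+20+41(2^{h_j}-1)$, and the numbers $2^{h_j}-1$ add up to $57$ over a block. So the total rank is
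\[
40\binom{6k}{2} + 120k + 41 \cdot 57k + k + 1 = s \,.
\]

We extend the column of each variable by one coordinate in $\Z/2\Z$, namely by the coefficient of that variable in $u_1+\ldots+u_{6k}$, reduced modulo $2$. This gives a sequence $S$ over $G$ of length $s(2n-1)+k$. To prove that $S$ is zero-sum free, we consider a solution for which
\[
\kappa = |\{ j \in [1,6k] \mid u_j = 1 \}|
\]
is even, and we show that it is the zero solution.

First we show that all $v_j$ vanish. If $v_j = 0$, then $f_j \equiv 0 \bmod n$ by \eqref{prod}. Let $v_j = 1$. Then the right entry in \eqref{xor} is congruent to $1$ modulo $n$, and hence
\[
x_{j,I} \equiv \sum_{i \in I} v_i \bmod 2 \quad \text{for all non-empty} \ I \subset E_j \,.
\]
If $v_i = 0$ for all $i \in E_j$, then all $x_{j,I}$ vanish and $f_j \equiv 1 \bmod n$. Otherwise, exactly $2^{h_j-1}$ of the $x_{j,I}$ equal $1$, and $f_j \equiv 0 \bmod n$. So if a block $Q$ contains an index $j$ with $v_j = 1$, only the first such index contributes, and $\sum_{j \in Q} f_j \equiv 1 \bmod n$. The form in \eqref{block} would then have the value $\crt{0}{2} = 2$, which is excluded.

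Next we show that $\kappa = 0$. Otherwise $\kappa = 2c$ with $c \in [1,3k]$. Since all $v_j$ vanish, \eqref{prod} gives
\[
\sum_{i<j} A_{j,i} \equiv \binom{2c}{2} \equiv c \bmod 2 \,.
\]
The form in \eqref{last} would then have the value $\crt{c}{c} = c$, which is excluded as well.

Thus $u_j = v_j = 0$ for all $j$. By \eqref{prod}, the test \eqref{xor} now reads $x_{j,I} \ne 1$, so all $x_{j,I}$ vanish. By Lemma \ref{4.3}.3, all other bits vanish too. Hence the solution is zero.
\end{proof}

\end{document}
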